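\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ACp}{\mathrm{AC}^0[p]}
\newcommand{\grid}{\mu_{\mathrm{grid}}}
\begin{document}
\title{Simple Permutations Fool Shallow Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a random reversible circuit on $n$ bits looks like a random even
permutation to a test that sees all $2^n$ of its values. The known mixing results
give $k$-wise independence, and cannot apply once the test sees more bits than it
takes to describe the circuit. We prove that constant depth circuits of size
$2^{n^c}$, with AND, OR and MOD$_p$ gates, have advantage at most $2^{-n^c}$.
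This holds after $n^{O(1)}$ random three-bit gates on a square grid, after
$n^{O(1)}$ random gates of logarithmic width, and after $n^{O(\log n)}$
unrestricted three-bit gates. The proof is a worst-case to average-case reduction.
It also shows that a fixed polynomial number of grid gates is pseudorandom for all
polynomial size formulas, unless logarithmic space has polynomial size formulas.
\end{abstract}

Block ciphers are designed in the belief that a long composition of simple
permutations cannot be told apart from a random permutation. The cleanest form of
this belief is the conjecture of Gowers that polynomially many random three-bit
gates give a pseudorandom permutation of $\bits^n$ (see~\cite{Go96}, and~\cite{DHP26}
for its present status). The full conjecture implies $\mathrm{P}\neq\mathrm{NP}$.
The question is therefore against which tests it can be proved, and whether it can
be derived from a standard assumption.

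Work on the problem has concentrated on tests that read few values.
Gowers~\cite{Go96}, Hoory et al.~\cite{HMMR05} and Brodsky and Hoory~\cite{BH08}
showed that $\mathrm{poly}(n,k)$ gates give a permutation that is almost $k$-wise
independent. The dependence on $k$ was later made essentially linear by Gretta et
al.~\cite{GHP24} and Chen et al.~\cite{CHHLMT24}, and Gay et al.~\cite{GHKO25}
treated circuits on grids. In all such results the number of gates has to grow with
the number of values read, whereas the conjecture is about tests that read far more
than the length of the key. Moreover, Dujmovic et al.~\cite{DPT25} showed that
independence of any constant order does not imply pseudorandomness, even for
compositions of local rounds.

We prove the conjecture's conclusion for a large class of tests that read the entire
permutation. Following~\cite{BH08}, a {\em width $w$ simple permutation}, or
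{\em gate}, adds to one coordinate a Boolean function of $w$ other coordinates. Let
$\mu_w$ be the uniform distribution on such gates. When $n$ is a square, place the
coordinates on a $\sqrt n\times\sqrt n$ grid, and let $\grid$ be uniform on the
width $2$ gates whose three coordinates form a connected set. A
{\em $C$-composition} is a product of $T$ independent gates in any one of the
following settings:
\begin{itemize}
\item[(a)] the gates are drawn from $\grid$, and $T\geq n^C$;
\item[(b)] the gates are drawn from $\mu_w$ with $C\log n\leq w\leq n-2$, and $T\geq n^C$;
\item[(c)] the gates are drawn from $\mu_2$, and $T\geq n^{C\log n}$.
\end{itemize}
The {\em table} of a permutation is the list of its values, $n2^n$ bits in all. A
{\em test} is a Boolean function of the table. Since gates are even permutations, we
define the {\em advantage} of a test as the absolute difference between its
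acceptance probabilities on the composition and on a uniform even permutation. For
a prime $p$, an $\ACp$ circuit has unbounded fan-in AND, OR and MOD$_p$ gates, and
free negations.

\begin{theorem}\label{main:theorem}
For every prime $p$ and all $c,d$ there is a $C$ such that, for large $n$, every
$\ACp$ circuit of depth $d$ and size $2^{n^c}$ has advantage at most $2^{-n^c}$
against a $C$-composition.
\end{theorem}

These tests include the $\ACp$-natural properties of Razborov and
Rudich~\cite{RR97}. They also include constant depth circuits with oracle gates for
the permutation and its inverse. Limited independence alone cannot give such a
result: a uniform odd permutation is exactly $(2^n-2)$-wise independent, yet an
$\mathrm{AC}^0[2]$ circuit recognizes it by counting inversions.

\begin{corollary}\label{poly:corollary}
For every prime $p$ and every $c$ there is a $C$ such that the following holds for
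large $n$. Take any $n^c$ polynomials over $\F_p$, of degree at most $n^c$, in the
bits of the table. Their joint distribution under a $C$-composition is
$2^{-n^c}$-close to their joint distribution under a uniform even permutation.
\end{corollary}

Almost $k$-wise independence is the case where each polynomial is a single bit. The
corollary covers as well the sums over exponentially large sets that are used in
integral, cube and higher order differential attacks.

For formulas and threshold circuits, an unconditional result would give
superpolynomial lower bounds for NP. We show that a worst-case lower bound for
$\mathrm{L}$, deterministic logarithmic space, is sufficient.

\begin{theorem}\label{worst:theorem}
\begin{enumerate}
\item There is an absolute constant $C$ with the following property. Suppose that,
for every large square $n$, some formula of size $n^{O(1)}$ has advantage
$n^{-O(1)}$ against a $C$-composition. Then every language in $\mathrm{L}$ has
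polynomial size formulas. The same holds with constant depth threshold circuits in
place of formulas.
\item Fix $c$ and $d$. Suppose that, for every $C$ and every large square $n$, some
threshold circuit of depth $d$ and size $2^{n^c}$ has advantage $2^{-n^c}$ against a
$C$-composition. Then for every $\gamma>0$, every language in $\mathrm{L}$ has
threshold circuits of depth $d+3$ and size $O(2^{r^\gamma})$ on inputs of length $r$.
\end{enumerate}
\end{theorem}

In the first part $C$ does not depend on the size of the formula. Thus, if
$\mathrm{L}\not\subseteq\mathrm{NC}^1/\mathrm{poly}$, one polynomial number of
random grid gates withstands, for infinitely many $n$, each logarithmic depth attack
that makes any polynomial number of non-adaptive queries.

For the distribution $\mu_2$ of~\cite{BH08}, Theorem~\ref{main:theorem} needs a
quasi-polynomial number of gates. If the test sees only part of each value, far
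fewer are enough.

\begin{theorem}\label{few:theorem}
For every prime $p$ and every $d$ there is a $\gamma>0$ such that the following holds
for large $n$. Compose $T\geq n^2$ gates from $\mu_2$, and list the first
$\lfloor n^\gamma\rfloor$ bits of the values at any fixed set of at most
$2^{n^\gamma}$ points. No $\ACp$ circuit of depth $d$ and size $2^{n^\gamma}$
distinguishes this list from uniform bits with advantage greater than $2^{-n^\gamma}$.
\end{theorem}

Brodsky and Hoory compare the walk on gates with the walk on $3$-cycles. We make a
computational comparison of the same kind, and show that a test cannot notice when a
$3$-cycle is applied before the composition. The main step is a coupling of two
random circuits that route a few chosen points differently, and agree on almost all
other points. A chain of such couplings hides an arbitrary permutation branching
program in a random circuit. The chosen points run through the whole program, while
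every other point depends on only a few of its input bits. A test that notices the
$3$-cycle therefore evaluates the program.

The limited dependence of the other points plays the role of the design in the
generator of Nisan and Wigderson~\cite{NW94}. The use of group programs for
worst-case to average-case reductions goes back to Barrington~\cite{Ba89} and
Kilian~\cite{Ki88}. The lower bound behind the unconditional results is the recent
correlation bound of Chattopadhyay et al.~\cite{CHLLTV26}, who also build
pseudorandom functions against $\mathrm{AC}^0[2]$ from it. Degwekar et
al.~\cite{DVV16} build primitives secure against $\mathrm{NC}^1$ from a worst-case
assumption, and Miles and Viola~\cite{MV15} give a cipher-like function that fools
parities of exponentially many values. Those constructions are designed for their
proofs. The difficulty here is that we cannot design anything: a typical random
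circuit does not contain any prescribed subcircuit large enough to be secure by
itself.

\section{Preliminaries}

Let $X=\bits^n$ and $N=2^n$. Logarithms are binary, and $n$ is always large.
Permutations act on the right, so $x\pi\sigma$ means that $\pi$ is applied first. We
also refer to coordinates as {\em wires}. The gate $f_{i,J,h}$ adds $h(x_J)$ to the
target bit $x_i$, where $J$ is a sequence of $w$ distinct control wires other than
$i$. The distributions $\mu_w$ and $\grid$ are uniform on the allowed triples
$(i,J,h)$. Every gate is its own inverse, and a gate with $h=0$ is called
{\em trivial}.

Write $X^{(k)}$ for the set of $k$-tuples of distinct points. Closeness of
distributions refers to total variation distance. A random permutation is
$\eta$-close to $k$-wise independent if the image of each tuple in $X^{(k)}$ is
$\eta$-close to uniform on $X^{(k)}$. We use four known results.

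\begin{theorem}[Brodsky and Hoory~\cite{BH08}]\label{BH:theorem}
For $k\leq 2^n-2$, the random walk on $X^{(k)}$ driven by $\mu_2$ has spectral gap
$\Omega(1/(n^2k))$. For $k=2$ its $\eps$-mixing time is $O(n\log n\log(1/\eps))$.
\end{theorem}

\begin{theorem}[Barenco et al.~\cite{BBC95}]\label{and:theorem}
The permutation that flips one bit exactly when $m$ other bits have prescribed values
is a product of $O(m)$ gates of width $2$, which involve only these $m+1$ wires and
any one additional wire.
\end{theorem}

\begin{theorem}[Razborov~\cite{Ra87}, Smolensky~\cite{Sm87}]\label{RS:theorem}
Fix $p$. For an $\ACp$ circuit of depth $d$ and size at most $2^H$ there is a random
Boolean-valued polynomial over $\F_p$, of degree $O(H)^d$, that agrees with the
circuit on each input with probability at least $1-2^{-H}$.
\end{theorem}

\begin{theorem}[Chattopadhyay et al.~{\cite[Theorem 1]{CHLLTV26}}]\label{corr:theorem}
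Let $F$ be the XOR of $k$ majorities on disjoint blocks of odd length $m$. Every
Boolean-valued polynomial $P$ of degree at most $\Delta$, over any field, satisfies
$|\E(-1)^{F+P}|\leq(4\Delta/\sqrt m)^k$ on uniform inputs.
\end{theorem}

A map between bit strings is {\em $H$-local} if each output bit is computed by a
decision tree of depth at most $H$. The last two theorems are used only through the
following lemma.

\begin{lemma}\label{hard:lemma}
Fix $p$ and $d$. For every $H\geq2$ there is a Boolean function $F_H$ with a
branching program of size $H^{O(1)}$, a fan-in two formula of depth $O(\log H)$, and
the following property. Let $D$ be an $\ACp$ circuit of depth $d$ and size at most
$2^H$, let $\theta$ be a random $H$-local map, and let $P_0,P_1$ be reals. If
\[
\big|\Pr[D(\theta(\zeta))=1]-P_{F_H(\zeta)}\big|\leq\eps\quad\mbox{for every }\zeta,
\]
then $|P_0-P_1|\leq2\eps+3\cdot2^{-H}$.
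\end{lemma}

A {\em permutation program} of width $k\geq3$ and length $\ell$ is a sequence of
instructions $(i_j,\sigma_j^0,\sigma_j^1)$, $j\in[\ell]$, where $\sigma_j^0$ and
$\sigma_j^1$ are permutations of $[k]$. On input $\zeta$, instruction $j$ selects the
permutation whose superscript is $\zeta_{i_j}$. The program {\em computes} $F$ if the
product of the selected permutations is the cycle $(1\,2\,3)$ when $F(\zeta)=1$, and
the identity otherwise. The next lemma is a form of the completeness of permutation
problems for $\mathrm{L}$, due to Cook and McKenzie~\cite{CM87}.

\begin{lemma}\label{program:lemma}
A function that has a branching program with $W$ nodes is computed by a permutation
program of width $6W$ and length $O(W^2)$.
\end{lemma}

Both lemmas are proved in Section~\ref{odds:section}.

\section{Composing simple permutations into switches}

Fix an integer $b\geq1$, and put $K=n^b$ and $\eta=2^{-2nK}$. We need two kinds of
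random permutations. A {\em scrambler} is a random permutation that is $\eta$-close
to $2K$-wise independent. A {\em $\delta$-coin} is a random permutation of the form
$t^zB$. Here $(t,B)$ is a random pair of permutations, $t$ is always an involution
that moves exactly $\delta N$ points, and $z$ is a uniform bit independent of
$(t,B)$. So a coin contains one random bit that matters to few points.

\begin{lemma}\label{scrambler:lemma}
For $\grid$, and for $\mu_w$ with $w\geq2$, the product of $L_1=K^{O(1)}$ independent
gates is a scrambler.
\end{lemma}

\begin{theorem}\label{coin:theorem}
In each of the following cases there is a $\delta\in[K^{-30},K^{-6}]$ such that the
product of $L_2$ independent gates is $\eta$-close to a $\delta$-coin:
\begin{itemize}
\item[(a)] for $\grid$, with $L_2=K^{O(1)}$;
\item[(b)] for $\mu_w$ with $w\geq6\log K$, with $L_2=1$;
\item[(c)] for $\mu_2$, with $L_2=n^{O(\log K)}$.
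\end{itemize}
\end{theorem}

We defer the proofs to Sections~\ref{odds:section} and~\ref{coin:section}. Let
$R=\lceil12nK/\delta\rceil$. A {\em block} is a product
\[
G=A_1t_1^{z_1}B_1\cdots A_Rt_R^{z_R}B_R
\]
of $R$ copies of the scrambler and $R$ copies of the coin, all independent. The next
lemma turns a block into a switch.

\begin{lemma}\label{switch:lemma}
Let $k\leq K$, and let $u,u'\in X^{(k)}$ be two orderings of the same set $U$. There
is a coupling $(G,G')$ of two blocks such that
\begin{enumerate}
\item $\Pr[uG\neq u'G']\leq2^{-nK}$, and
\item $\Pr[yG\neq yG']\leq K^{-2}$ for every $y\in X\setminus U$.
\end{enumerate}
\end{lemma}

The two blocks will share $\omega=(A_i,t_i,B_i)_{i\leq R}$, and differ only in the
vector $z\in\bits^R$. For given $\omega$ we write $G_z$ for the block. We first show
that $z$ alone is enough to randomize a tuple.

\begin{lemma}\label{quenched:lemma}
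For $k\leq K$ and $u\in X^{(k)}$, the distribution of $uG_z$ given $\omega$ has
expected distance at most $2^{-nK}/2$ from the uniform distribution on $X^{(k)}$.
\end{lemma}

\begin{proof}(of Lemma~\ref{quenched:lemma})
Let $M_g$ be the matrix of a permutation $g$ acting on $X^{(k)}$. Let the row vector
$f_i$ be the distribution, given $\omega$, of the image of $u$ after $B_i$, minus the
uniform distribution. Its entries sum to zero, and $\|f_0\|_2\leq1$. We have
$f_i=f_{i-1}M_{A_i}\frac{I+M_{t_i}}{2}M_{B_i}$, where the middle factor is an
orthogonal projection. Hence
\begin{equation}\label{step:eqn}
\|f_i\|_2^2=\tfrac12\|f_{i-1}\|_2^2+
\tfrac12\big\langle f_{i-1}M_{A_it_iA_i^{-1}},f_{i-1}\big\rangle .
\end{equation}

Fix $f_{i-1}$ and $t_i$, and average over $A_i$. Let $\overline M$ be the average of
$M_t$ over all involutions $t$ that move $\delta N$ points. The $(v,v')$ entry of
$\E M_{A_it_iA_i^{-1}}$ is $\Pr[vA_it_i=v'A_i]$. This depends on the images of at most
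$2k$ points under $A_i$, so it is within $\eta$ of the same entry of $\overline M$.
The two matrices therefore differ by at most $\eta N^k\leq2^{-nK}$ in operator norm.

Next, let $M^*$ be the transition matrix on $X^k$ that replaces each of the $k$
points, independently with probability $\delta$, by a uniform point. It is symmetric,
with second eigenvalue $1-\delta$. For $v\in X^{(k)}$, reveal the images of
$v_1,\ldots,v_k$ under a uniform $t$ one at a time. As long as no $v_a$ has been
matched with another entry of $v$, the next entry is moved with probability
$\delta+O(k/N)$, and its partner is then uniform on all but $O(k)$ points of $X$. So
row $v$ of $\overline M$ is $O(k^2/N)$-close to row $v$ of $M^*$. The difference
between $\overline M$ and the restriction of $M^*$ to $X^{(k)}$ is thus a symmetric
matrix with absolute row sums $O(k^2/N)$, and has norm $O(k^2/N)$.

Extend $f_{i-1}$ by zero to $X^k$. It is still orthogonal to the constants, so the
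expected inner product in (\ref{step:eqn}) is at most
\[
\big(1-\delta+O(k^2/N)+2^{-nK}\big)\|f_{i-1}\|_2^2\leq(1-\delta/2)\|f_{i-1}\|_2^2 .
\]
It follows that $\E\|f_R\|_2^2\leq(1-\delta/4)^R\leq2^{-3nK}$. By Cauchy--Schwarz,
$\E\|f_R\|_1\leq N^{k/2}2^{-3nK/2}\leq2^{-nK}$.
\end{proof}

\begin{proof}(of Lemma~\ref{switch:lemma})
Fix $\omega$. Say that a point $y$ {\em reads} the index $i$ under $z$ if $t_i$ moves
the image of $y$ just after $A_i$. Let $I(y,z)$ be the set of indices that $y$ reads,
and let $I(U,z)$ be the union of these sets over $y\in U$. Induction along the block
gives the following.
\begin{quote}
$(*)$\quad If $z'$ agrees with $z$ on $I(y,z)$, then $I(y,z')=I(y,z)$ and $yG_{z'}=yG_z$.
\end{quote}
In particular, the subcubes $\{z: z=a\mbox{ on }I(U,a)\}$, for $a\in\bits^R$, form a
partition of $\bits^R$.

Given $\omega$, choose $a$ and $a'$, each uniform on $\bits^R$, so that $uG_a$ and
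$u'G_{a'}$ are optimally coupled. By Lemma~\ref{quenched:lemma}, these tuples differ
with probability at most $2^{-nK}$. Choose a third uniform vector $z^*$ independently.
Let $z$ equal $a$ on $I(U,a)$ and $z^*$ elsewhere. Let $z'$ equal $a'$ on $I(U,a')$
and $z^*$ elsewhere.

The vector $z$ is a uniform point of the subcube that contains $a$, so it is uniform
given $\omega$. The same holds for $z'$. Thus $G=G_z$ and $G'=G_{z'}$ are both blocks.
By $(*)$ we have $uG=uG_a$ and $u'G'=u'G_{a'}$, which proves the first claim.

Now let $y\notin U$. If $I(y,z)$ is disjoint from $I(U,z)=I(U,a)$, then $z^*$ agrees
with $z$ on $I(y,z)$, and so $yG=yG_{z^*}$. The same applies to $z'$. Therefore
\[
\Pr[yG\neq yG']\leq2\Pr[I(y,z)\cap I(U,z)\neq\emptyset].
\]
Fix $i$ and $x\in U$, and condition on $t_i$ and on all factors before $A_i$. The
scrambler $A_i$ sends the two distinct images of $x$ and $y$ into the support of $t_i$
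with probability at most $\delta^2+\eta$. The right hand side is thus at most
$2Rk(\delta^2+\eta)\leq52K^3\delta\leq K^{-2}$.
\end{proof}

\section{The reduction}

\begin{theorem}\label{reduction:theorem}
For every integer $b\geq1$ there is a $C$ such that the following holds for large $n$
and $K=n^b$. Let $D$ be any test that reads the values on a set $Q\subseteq X$ and has
advantage $\eps>0$ against a $C$-composition $\pi$. Let $F$ be computed by a
permutation program of width and length at most $K$, and let $H\geq1$. Then there are
reals $P_0,P_1$ with $|P_0-P_1|\geq\eps/|Q|$, and a random $H$-local map $\theta$, such
that for every input $\zeta$,
\[
\big|\Pr[D(\theta(\zeta))=1]-P_{F(\zeta)}\big|\leq|Q|K^{-H}+2^{-nK/2}.
\]
\end{theorem}

\begin{proof}
We first reduce to a single $3$-cycle. If $\rho$ is a uniform even permutation, then
so is $\rho\pi$. Hence there is a fixed even $\rho$ for which the acceptance
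probabilities of $D$ on $\pi$ and on $\rho\pi$ differ by at least $\eps$.

On $Q$, the permutation $\rho$ agrees with a product $\tau_1\cdots\tau_q$ of
$q\leq|Q|$ three-cycles. Indeed, suppose that the product $\rho'$ built so far has
$x\rho'\neq x\rho$ for some $x\in Q$. The even permutation $\rho'^{-1}\rho$ moves
$x\rho'$, $x\rho$ and some third point $y$. Multiplying $\rho'$ on the right by the
cycle $(x\rho'\;\,x\rho\;\,y)$ corrects the value at $x$, and changes no value that
was already correct.

So for some $j$, the acceptance probabilities on $\tau_1\cdots\tau_{j-1}\pi$ and on
$\tau_1\cdots\tau_j\pi$ differ by at least $\eps/|Q|$. Call them $P_0$ and $P_1$.
Rename the points that $D$ reads by $\tau_1\cdots\tau_{j-1}$, keeping the name $Q$,
and put $\tau=\tau_j$. Then $P_0$ and $P_1$ are the acceptance probabilities on $\pi$
and on $\tau\pi$. It remains to construct $\theta$ so that, for every $\zeta$, the
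distribution of $\theta(\zeta)$ is close to that of the table of $\tau^{F(\zeta)}\pi$
on $Q$.

Let the program have width $k$ and instructions $(i_j,\sigma_j^0,\sigma_j^1)$,
$j\in[\ell]$. Choose $C$ so that Theorem~\ref{coin:theorem} applies and
$T\geq KR(L_1+L_2)$. Then $\pi$ is $\ell R\eta$-close to a product of $\ell$
independent blocks, followed by the product $\pi'$ of the remaining gates.

Choose $u^0\in X^{(k)}$ with $\tau=(u^0_3\;u^0_2\;u^0_1)$. For $j=1,\ldots,\ell$ we
sample a pair $(G_j^0,G_j^1)$ and a tuple $u^j$ as follows. Define two orderings
$v^0,v^1$ of the entries of $u^{j-1}$ by $v^e_{a\sigma_j^e}=u^{j-1}_a$. Sample
$(G_j^0,G_j^1)$ from the coupling of Lemma~\ref{switch:lemma} for $v^0$ and $v^1$, and
set $u^j=v^0G_j^0$. Say that stage $j$ {\em succeeds} if also $u^j=v^1G_j^1$. In that
case
\begin{equation}\label{route:eqn}
u^{j-1}_aG_j^e=u^j_{a\sigma_j^e}\qquad\mbox{for all }a\in[k],\ e\in\bits .
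\end{equation}
Finally, sample $\pi'$ independently. None of these choices depends on $\zeta$. Put
\[
\pi_\zeta=G_1^{\zeta_{i_1}}\cdots G_\ell^{\zeta_{i_\ell}}\pi' .
\]
Given the earlier stages, each of $G_j^0$ and $G_j^1$ is distributed as a block. So
for every fixed $\zeta$, the permutation $\pi_\zeta$ is $\ell R\eta$-close to $\pi$.

We now define the table $\theta(\zeta)$. Its value at $u^0_a$ is the constant
$u^\ell_a\pi'$. Its value at any other point $y$ is found by following $y$ through
$\pi_\zeta$. At stage $j$ we query $\zeta_{i_j}$ only if $G_j^0$ and $G_j^1$ disagree
at the current position. If more than $H$ stages call for a query, we stop and output
$0^n$. Thus $\theta$ is $H$-local.

Fix $\zeta$ and such a point $y$. If the stages before $j$ succeed, then by
(\ref{route:eqn}) the position of $y$ is not an entry of $u^{j-1}$. Given these
stages, a query is therefore made at stage $j$ with probability at most $K^{-2}$.
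Hence the probability that all stages succeed and $y$ is stopped is at most
$\binom{\ell}{H}K^{-2H}\leq K^{-H}$.

Suppose that all stages succeed and no point of $Q$ is stopped. By (\ref{route:eqn}),
$u^0_a\pi_\zeta=u^\ell_{a\sigma}\pi'$, where $\sigma=(1\,2\,3)^{F(\zeta)}$. So the value
assigned to $u_a^0$ is $u^0_{a\sigma^{-1}}\pi_\zeta=u^0_a\tau^{F(\zeta)}\pi_\zeta$. The
other points are fixed by $\tau$, and receive their values under $\pi_\zeta$.
Therefore $\theta(\zeta)$ is the table of $\tau^{F(\zeta)}\pi_\zeta$ on $Q$. The total
error is at most $|Q|K^{-H}+\ell2^{-nK}+\ell R\eta$, and the last two terms add up to
less than $2^{-nK/2}$.
\end{proof}

\section{Proofs of Theorems~\ref{main:theorem} and~\ref{worst:theorem}}

We may assume that $c$ is a positive integer.

\begin{proof}(of Theorem~\ref{main:theorem})
Let $H=4n^c$. By Lemmas~\ref{hard:lemma} and~\ref{program:lemma}, there is a
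$b\geq c$, depending only on $p,c,d$, such that $F_H$ has a permutation program of
width and length at most $n^b$. Apply Theorem~\ref{reduction:theorem} with this $b$
and with $Q=X$. Its error term is at most $2^{-H}$. If the circuit has advantage
$\eps$, then Lemma~\ref{hard:lemma} gives $\eps/2^n\leq5\cdot2^{-H}$, and so
$\eps\leq2^{-n^c}$.
\end{proof}

\begin{proof}(of Corollary~\ref{poly:corollary})
Each polynomial has $2^{O(n^{c+1})}$ monomials, and the list of values has at most
$p^{n^c}$ possibilities. Any event determined by this list is therefore an OR of ANDs
of negated MOD$_p$ gates applied to monomials. This circuit has size at most
$2^{n^{c+2}}$, so Theorem~\ref{main:theorem} applies.
\end{proof}

\begin{proof}(of Theorem~\ref{worst:theorem})
Let $F$ be the restriction of a language in $\mathrm{L}$ to inputs of length $r$. By
Lemma~\ref{program:lemma} it has a permutation program of width and length $r^{O(1)}$.
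Suppose that Theorem~\ref{reduction:theorem} applies with an error term of at most
$\eps/(4|Q|)$. Take $O(r|Q|^2/\eps^2)$ independent copies of $D\circ\theta$, and
compare their average with $(P_0+P_1)/2$. By Hoeffding's inequality, this determines
$F(\zeta)$ with error probability less than $2^{-r}$ for each $\zeta$. So some fixed
choice of the copies is correct on all inputs.

For the first part take $b=1$, which fixes $C$. Let $n=r^{O(1)}$ be a square that
exceeds $r$ and the width and length of the program. Suppose that $D$ reads at most
$n^a$ values and has advantage at least $n^{-a}$, for an integer $a$. Then $H=3a+1$
makes the error term small enough. Each bit of $\theta$ has a formula of constant
size, and the number of copies is polynomial. Threshold functions have polynomial size
formulas, so we obtain a polynomial size formula for $F$. If $D$ is a constant depth
threshold circuit, so is the result.

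For the second part let $n$ be the least square above $r^{\gamma/(2c)}$. Choose a
constant $b\geq c$ such that $n^b$ exceeds the width and length of the program, and
take $Q=X$ and $H=4n^c$. Each bit of $\theta$ is a DNF with at most $2^H$ terms. The
resulting circuit has depth $d+3$ and size $2^{O(n^c)}=O(2^{r^\gamma})$.
\end{proof}

\section{Proof of Theorem~\ref{coin:theorem}}\label{coin:section}

The permutation that flips one bit when $m$ others have prescribed values is an
involution that moves $2^{-m}N$ points. If $s$ is such an involution, and $z$ is a
uniform bit independent of a random pair $(B,B')$, then
\begin{equation}\label{coin:eqn}
Bs^zB'=(BsB^{-1})^zBB'
\end{equation}
is a $2^{-m}$-coin. In cases (b) and (c) we take $m=\lceil6\log K\rceil$.

In case (b), let $h_0$ be the AND of the first $m$ controls. If $h$ is uniform, then so
is $h+zh_0$. Hence a random gate has the distribution of $(f_{i,J,h_0})^zf_{i,J,h}$,
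which is a coin.

In case (c), Theorem~\ref{and:theorem} gives a word $W_1$ of $\lambda=O(m)$ gates with
product $s$. Let $W_0$ be a word of $\lambda$ trivial gates. Cut the random gates into
$2nK(16n^3)^\lambda$ windows of length $\lambda$. A window equals $W_0$ and $W_1$ with
the same probability, which is at least $(16n^3)^{-\lambda}$. So with probability at
least $1-\eta$ some window equals one of them. Given the position of the first such
window and all the gates outside it, this window is $W_z$ for a uniform bit $z$. The
product then has the form (\ref{coin:eqn}).

In case (a) we need a window that succeeds with probability $2^{-O(m)}$. One word will
not do, since each of its gates has to be chosen among $\Omega(m)$ positions. We
therefore give an implementation whose gates can be reordered in very many ways. It
uses wires that have been tested for zero as workspace, a device known as conditionally
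clean ancillae~\cite{NZS24,KG24}.

A {\em square of level $j$} is a square of the grid with side $2^{j+2}-1$. For
$j\geq1$, deleting its middle row and column leaves four squares of level $j-1$, its
{\em children}. In each square $S$ we mark the first two wires $\alpha_S,\beta_S$ of
the middle row, and call them its {\em ports}. A swap of adjacent wires takes three
gates. Hence any width $2$ gate on wires of a square of level $j$ is a product of
$O(2^j)$ grid gates inside that square.

We define a set ${\cal U}_S$ of words of grid gates inside $S$, all with the same
product $U_S$. At level $0$ it consists of one gate that flips $\beta_S$. For a square
of level $j\geq1$ with children $S_1,\ldots,S_4$, a word of ${\cal U}_S$ has three parts:
\begin{enumerate}
\item a fixed word that flips $\alpha_S$ if all eight ports of the children are $0$;
\item any interleaving of four words from ${\cal U}_{S_1},\ldots,{\cal U}_{S_4}$;
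\item a fixed word that flips $\beta_S$ if $\alpha_S,\beta_{S_1},\ldots,\beta_{S_4}$ are all $1$.
\end{enumerate}
By Theorem~\ref{and:theorem}, the fixed words can be taken of length $O(2^j)$. We use
translates of the same words in all squares of a level. The children are disjoint, so
the product does not depend on the interleaving.

Suppose that both ports of $S$ start at $0$. We claim that $U_S$ sets $\beta_S$ to $1$
exactly when the ports of all proper descendants of $S$ start at $0$. If some port of a
child is $1$, then $\alpha_S$ stays $0$, and hence so does $\beta_S$. Otherwise
$\alpha_S$ becomes $1$, and the claim follows by induction.

Let $\lambda_j$ be the length and $\nu_j$ the number of the words at level $j$. Then
$\lambda_j=4\lambda_{j-1}+O(2^j)$, so $\lambda_j=O(4^j)$. Comparing the largest
multinomial coefficient with the sum of all of them gives
\[
\nu_j=\nu_{j-1}^4\,\frac{(4\lambda_{j-1})!}{(\lambda_{j-1}!)^4}
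\geq\nu_{j-1}^4\,\frac{4^{4\lambda_{j-1}}}{(4\lambda_{j-1}+1)^3}.
\]
Therefore $\phi_j=j\lambda_j-\log_4\nu_j$ satisfies $\phi_0=0$ and
$\phi_j\leq4\phi_{j-1}+O(j2^j)$. Since $\sum_j j2^{-j}$ converges, $\phi_j\leq O(4^j)$.
That is,
\begin{equation}\label{count:eqn}
\nu_j\geq4^{j\lambda_j}\,2^{-O(4^j)}.
\end{equation}

A square of level $j$ and its descendants have $m=2(4^{j+1}-1)/3$ ports. Take the least
$j$ with $m\geq6\log K$, so that $m\leq30\log K$. Fix a square $S^+$ of level $j+1$,
a child $S$ of it, and two wires $\xi,\xi'$ in $S^+\setminus S$. Let $\chi$ add
$\beta_S$ to $\xi$. Let $\psi$ flip $\xi'$ if $\xi=1$ and $\alpha_S=\beta_S=0$. The
permutation $V=U_S\chi U_S^{-1}$ adds a function of the wires of $S$ to $\xi$. By the
claim above, $s=\psi V\psi V$ flips $\xi'$ exactly when all $m$ ports are $0$, and
changes nothing else.

Fix words of length $O(2^j)$ inside $S^+$ for $\chi$ and $\psi$. Let ${\cal W}_1$ be the
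set of words
\[
\psi\,U_1\,\chi\,\overline{U_2}\,\psi\,U_3\,\chi\,\overline{U_4},
\qquad U_1,\ldots,U_4\in{\cal U}_S,
\]
where the bar denotes reversal. Obtain ${\cal W}_0$ by making every gate in both copies
of $\chi$ trivial. Each set has $\nu_j^4$ words of length $\lambda=4\lambda_j+O(2^j)$,
and the words of ${\cal W}_z$ have product $s^z$. Only $O(4^j)$ grid gates touch a wire
of $S^+$. So by (\ref{count:eqn}), a uniform word of $\lambda$ such gates lies in
${\cal W}_z$ with a probability that does not depend on $z$, and is at least
\[
\nu_j^4\big/O(4^j)^{\lambda}\geq2^{-O(4^j)}=K^{-O(1)}.
\]

Now draw $L_2$ grid gates, and cut the subsequence of those that touch $S^+$ into
windows of length $\lambda$. Each gate touches $S^+$ with probability $\Omega(1/n)$.
Given their positions and all the other gates, the touching gates are independent and
uniform. For a suitable $L_2=K^{O(1)}$, some window therefore lies in
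${\cal W}_0\cup{\cal W}_1$ with probability at least $1-\eta$. Given the positions of the
first such window and all the gates outside it, this window lies in ${\cal W}_z$ for a
uniform bit $z$. Its gates lie inside $S^+$, so they commute with the gates that occur
between them. The product again has the form (\ref{coin:eqn}), which completes the proof.

\section{Proof of Theorem~\ref{few:theorem}}

A few output wires depend on the last gates through a small forest. We hide the hard
function inside this forest, and use it to replace parts of the forest by uniform bits.
Repeating this backwards in time removes all dependence on the input.

Let $Q$ be the set of points and $D$ the circuit. Put $H=\lceil n^{2\gamma}\rceil$, and
call a quantity {\em negligible} if it is $2^{-\Omega(H)}$. Such a quantity remains
negligible when multiplied by $n^{O(1)}|Q|$. The exponents in the bounds $H^{O(1)}$
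below depend only on $p$ and $d$. We choose $\gamma$ so small that all these bounds are
at most $n^{1/10}$.

Let $J$ be a set of wires and $\pi$ a product of $t$ gates. Consider the tests that
apply an arbitrary function, depending on $x$, to each string $(x\pi)_J$, $x\in Q$, and
feed the results to $D$. Let $\eps(t,J)$ be their largest advantage in distinguishing
these strings from independent uniform ones. Thus $\eps(t,\emptyset)=0$ for $t\geq0$.
For $t<0$ we set $\eps(t,J)=1$.

Give the gates, from last to first, {\em ages} according to a Poisson process of rate
$n$. Each wire is then a target at rate $1$. A {\em round} consists of the $Z$ gates of
age at most $a_0$, where $a_0$ is fixed below. A gate with controls $y,y'$ adds
$\kappa+e_1y+e_2y'+e_3yy'$ to its target, with four independent uniform coefficients.
We call $\kappa$ its {\em key}. The gate is {\em adding} if $(e_1,e_2,e_3)=(1,0,0)$, and
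{\em multiplying} if $(e_1,e_2,e_3)=(0,0,1)$.

A {\em line} is a wire followed back from some age to age $a_0$. Each gate that targets
the line starts two {\em child} lines, on its controls. The {\em tree} of $j\in J$
consists of the line on wire $j$ from age $0$, and all its descendants. For a line $v$
and $x\in Q$, the {\em value} $v(x)$ is the bit carried at the young end of $v$ on input
$x$. It is the bit carried at age $a_0$, plus the contributions of the gates on $v$. A
tree is {\em clean} if its lines lie on distinct wires, none of which occurs in another
tree. An {\em ideal} tree is one in which every line receives its own independent
Poisson process of gates.

A line is {\em $0$-good} if it carries a gate. It is {\em $(i+1)$-good} if it carries a
multiplying gate whose two children are $i$-good, and two adding gates whose first
children are $i$-good. Write $F_H$ as a formula over $\F_2$, with binary sums and
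products, whose leaves are variables or constants and all have depth $g_0=O(\log H)$.
Put $g=6g_0+3$, and say {\em good} for $g$-good. A line is {\em exposed} if neither it
nor any of its ancestors is good. Let $J'$ consist of the wires of the exposed lines in
clean trees, together with all wires of the other trees.

\begin{lemma}\label{replace:lemma}
If $a_0=O(\log H)$ and $t\geq n^2/2$, then $\eps(t,J)\leq\E\,\eps(t-Z,J')$ up to a
negligible term.
\end{lemma}

\begin{lemma}\label{shrink:lemma}
There are $a_0=O(\log H)$ and $s$ with $H\leq s\leq H^{O(1)}$ such that the following
holds whenever $|J|\leq s$. There is an event $\cal E$, whose complement has negligible
probability, such that $|J'|\leq s$ on $\cal E$ and $\E[\,|J'|\,1_{\cal E}]\leq|J|/2$.
\end{lemma}

To deduce the theorem, start with the first $\lfloor n^\gamma\rfloor$ wires and perform
$H$ rounds. Except with negligible probability, they use fewer than $n^2/2$ gates and
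the event $\cal E$ occurs in each. The probability that this happens and the final set
of wires is nonempty is at most $s2^{-H}$. So the advantage is negligible, and in
particular smaller than $2^{-n^\gamma}$.

\begin{proof}(of Lemma~\ref{replace:lemma})
Condition on the whole round except for its keys. We may assume that $t-Z\geq n^2/3$.
By Theorem~\ref{BH:theorem}, the states of any two distinct points at age $a_0$ are then
negligibly far from independent uniform strings.

Consider the good lines in clean trees that have no good ancestor. Modify the circuit by
adding a fixed bit $e_{v,x}$ to $v(x)$, for each such line $v$ and each $x\in Q$. We show
below that changing one bit $e_{v,x}$ changes the acceptance probability negligibly.
There are at most $n|Q|$ such bits, so we may make them all uniform at negligible cost.
This amounts to overwriting each of these values with a fresh uniform bit.

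Given the fresh bits and the keys, the output on $J$ for a point $x$ is now a function of
its bits on $J'$ at age $a_0$. Replacing these by uniform bits costs at most
$\eps(t-Z,J')$. The outputs on $J$ are then uniform and independent, because both gates
and overwriting preserve the uniform distribution. This gives the lemma.

It remains to treat one line $v$ and one point $x$. For each $(i+1)$-good line fix
children that witness the definition: $a,b$ for the multiplying gate, and $c,c'$ for the
adding gates. Starting from $v$, these form a $4$-ary tree of depth $g$. Its $4^{g_0}$
lines at depth $g_0$ are called {\em slots}.

We define how to {\em toggle} an $i$-good line, given the state of $x$ at age $a_0$. For
$i=0$, flip the key of its first gate. For $i>0$, toggle $a$ if $b(x)=1$, and toggle $c$
otherwise. By induction, toggling flips the value of the line at $x$. It is an involution
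on the keys of the subtree, since it leaves $b(x)$ unchanged.

Fix the keys, let $y\neq x$, and let the states of $x$ and $y$ at age $a_0$ be independent
and uniform. The bits $b(x),b(y)$ are then uniform, independent of each other, and
independent of the subtrees of $a$ and $c$. The toggle changes the value at $y$ in two
cases: $b(x)=b(y)=1$ and toggling $a$ changes $a(y)$, or $b(x)=0$ and toggling $c$
changes $c(y)$. So it does so with probability $(3/4)^i$. These events are independent
for different slots. The probability that at least $H$ slots affect $y$ is thus at most
\begin{equation}\label{slots:eqn}
\big(4^{g_0}(3/4)^{5g_0+3}\big)^H\leq2^{-H}.
\end{equation}

Next we assign formulas to the lines from $v$ down to the slots, starting with $F_H$ at
$v$. The rule for products is Beaver's multiplication trick~\cite{Be91}. A line assigned
$F_1+F_2$ passes $0,0,F_1,F_2$ to $a,b,c,c'$. A line assigned $F_1F_2$ passes
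$F_1,F_2,b(x)F_1,a(x)F_2$, where $a(x)$ and $b(x)$ refer to the original keys. A line
assigned $0$ passes $0$ to all four. Each slot ends up with a variable or a constant.
For an input $\zeta$ of $F_H$, let $\Theta_\zeta$ toggle the slots whose variable or
constant equals $1$. Since
\[
(a(x)+F_1)(b(x)+F_2)+b(x)F_1+a(x)F_2=a(x)b(x)+F_1F_2,
\]
induction shows that $\Theta_\zeta$ adds $F_H(\zeta)$ to $v(x)$. Induction also shows that
$\Theta_\zeta$ is a bijection on the keys. Indeed, the original keys below $a$ and $b$ can
be recovered first, and they determine the formulas passed to $c$ and $c'$.

Sample the earlier gates and all the keys. Let $\theta(\zeta)$ be the input to $D$ in which
the entry of $x$ is computed with the original keys, and all other entries with the keys
changed by $\Theta_\zeta$. The changed keys are uniform given the earlier gates. As the
tree is clean, they affect the outputs on $J$ only through $v$. So $\theta(\zeta)$ is
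distributed exactly as the input to $D$ when $F_H(\zeta)$ is added to $e_{v,x}$.

By (\ref{slots:eqn}) and a union bound over $y\in Q$, every entry of $\theta$ depends on at
most $H$ variables, except with negligible probability. In the exceptional case replace
$\theta$ by a constant map. Lemma~\ref{hard:lemma} now shows that the two acceptance
probabilities differ negligibly.
\end{proof}

\begin{proof}(of Lemma~\ref{shrink:lemma})
We begin with ideal trees. We claim that a line of length $u\geq64(i+1)$ is $i$-good with
probability at least $1/2$. This is clear for $i=0$. Assume it for $i$, and consider the
youngest $u'=u-64(i+1)$ units of a line. There, suitable multiplying gates arrive at rate
at least $1/32$, and suitable adding gates at rate at least $1/16$. Asking for one
multiplying gate, and for one adding gate in each half, we see that the line fails to be
$(i+1)$-good with probability at most $3e^{-u'/32}$. As $3e^{-2}<1/2$, the claim follows.
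In particular, a line of length $u$ fails to be good with probability at most
\[
\beta(u)=\min\{1,\,3e^{-(u-64g)/32}\}.
\]

Let $\sigma(u)$ be the expected number of exposed lines in an ideal tree of length $u$.
Adding a gate, with its subtrees, to a good line leaves it good. So Mecke's formula for
the Poisson process on the root line gives
$\sigma(u)\leq\beta(u)\big(1+2\int_0^u\sigma\big)$. By Gronwall's inequality,
\[
\sigma(u)\leq\beta(u)\exp\Big(2\int_0^\infty\beta\Big)\leq\beta(u)\,e^{128g+192}.
\]
Hence $\sigma(a_0)\leq1/4$ for some $a_0=O(g)=O(\log H)$.

Put $\Lambda=2\lceil He^{2a_0}\rceil$ and $s=8H\Lambda^2$. As the age increases, the number
of wires in a real tree grows by at most two, at a rate equal to its current value. It is
therefore dominated by twice a Yule process of rate $2$, whose size at time $a_0$ is
geometric with mean $e^{2a_0}$. So a tree has more than $\Lambda$ wires with probability at
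most $e^{-H}$.

Reveal the trees one after another, line by line, and abort if one of them exceeds
$\Lambda$ wires. Call a tree {\em spoiled} if one of its new lines falls on a wire that
belongs to $J$ or has been seen before. Until this happens, the tree grows as an ideal
one. We can thus couple the trees with independent ideal trees, so that each unspoiled tree
equals its ideal tree. Given the past, a tree is spoiled before an abort with probability
at most $\Lambda\cdot s(\Lambda+1)/(n-2)\leq n^{-1/2}$.

Unspoiled trees lie on disjoint sets of wires. So a tree that is not clean is either
spoiled or meets a spoiled tree, and a spoiled tree meets at most $\Lambda$ unspoiled ones.
Let $Y$ be the number of spoiled trees, and $E_j$ the number of exposed lines in the ideal
tree of $j$. If there is no abort, then
\[
|J'|\leq\sum_{j\in J}\min(E_j,\Lambda)+2\Lambda^2Y .
\]
The right hand side has expectation at most $|J|(1/4+2\Lambda^2n^{-1/2})\leq|J|/2$. By
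Hoeffding's inequality, the sum exceeds $s/2$ with probability at most
$e^{-s/(8\Lambda^2)}=e^{-H}$. Also $\Pr[Y\geq H]\leq(sn^{-1/2})^H\leq2^{-H}$. Take $\cal E$
to be the event that there is no abort, the sum is at most $s/2$, and $Y<H$.
\end{proof}

\section{Odds and Ends}\label{odds:section}

\begin{proof}(of Lemma~\ref{hard:lemma})
Let $P$ be the random polynomial that Theorem~\ref{RS:theorem} gives for $D$, chosen
independently of $\theta$. A decision tree of depth $H$ is a polynomial of degree at most
$H$. So $P\circ\theta$ is Boolean-valued, and its degree is at most an integer
$\Delta=H^{O(1)}$ that depends only on $p,d,H$. Let $F_H$ be the XOR of $H$ majorities on
blocks of length $64\Delta^2+1$. It has the required branching program and formula, and it
is balanced.

Because $F_H$ is balanced, $|\E(-1)^{F_H+P\circ\theta}|$ equals the difference between the
means of $P\circ\theta$ on $F_H^{-1}(0)$ and on $F_H^{-1}(1)$. By
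Theorem~\ref{corr:theorem} this is at most $2^{-H}$, for every $P$ and $\theta$. Averaged
over $P$ and $\theta$, the two means are within $\eps+2^{-H}$ of $P_0$ and $P_1$.
\end{proof}

\begin{proof}(of Lemma~\ref{program:lemma})
On input $\zeta$, the edges from each inner node to its successor form a forest. The source
lies in the tree of the accepting sink exactly when $F(\zeta)=1$. Let $e_\zeta$ be the
product of the transpositions along these edges, which takes one instruction per node. The
product, in any order, of the transpositions along the edges of a tree is a single cycle on
its vertices. So the source and the accepting sink lie in one cycle of $e_\zeta$ exactly
when $F(\zeta)=1$.

Add $W$ new points. For $j=1,\ldots,W$, apply $e_\zeta$ and then exchange the accepting sink
with the $j$-th new point. The resulting permutation $E_\zeta$ sends the source to a new
point exactly when $F(\zeta)=1$.

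Now replace each of the $2W$ points by a fiber of three points, and let $E_\zeta$ permute
the fibers. Let $\rho$ rotate the fiber of every new point, and let $t$ be a transposition
inside the fiber of the source. The permutation $g=E_\zeta\rho E_\zeta^{-1}$ preserves all
fibers. It rotates the fiber of the source if $F(\zeta)=1$, and fixes it pointwise
otherwise. Hence $g^{-1}tgt$ is a fixed $3$-cycle in the first case, and the identity in the
second.
\end{proof}

\begin{proof}(of Lemma~\ref{scrambler:lemma})
For fixed $i$ and $J$, the gates $f_{i,J,h}$ form a group. So each transition matrix on
$X^{(2K)}$ is an average of orthogonal projections, and has no negative eigenvalues. Its
$\eta$-mixing time is therefore $O(nK)$ divided by its spectral gap. For $\mu_2$ the gap is
$K^{-O(1)}$ by Theorem~\ref{BH:theorem}.

For $\mu_w$, the group of $(i,J)$ contains the group given by the first two controls. Its
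projection is thus smaller, and the gap is at least that of $\mu_2$. For $\grid$, every
width $2$ gate is a product of $O(\sqrt n)$ grid gates, each of probability $\Omega(1/n)$.
By the triangle inequality, the Dirichlet form of $\mu_2$ is at most $O(n^2)$ times that of
$\grid$. So the gap is again $K^{-O(1)}$.
\end{proof}

\section{Some concluding remarks}

Theorem~\ref{reduction:theorem} uses only two facts about a distribution of even
permutations: its powers contain scramblers, and they contain coins. The first is a mixing
statement of the kind proved in~\cite{BH08}. The second is what carries mixing beyond the
length of the key. Any round function with both properties satisfies the same reduction.

We have not proved Gowers's conjecture for general polynomial time tests, under any
assumption. The reduction hides a branching program, so it says nothing about tests that
can evaluate branching programs. The first part of Theorem~\ref{worst:theorem} is limited to
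non-adaptive queries. We also made no attempt to keep the exponent $C$ small.

The nearest open problem is whether Theorem~\ref{main:theorem} holds for polynomially many
gates from $\mu_2$. The only loss in our argument is the waiting time in
Theorem~\ref{coin:theorem}(c), where $O(\log n)$ consecutive gates must fall on the same few
wires. On the grid, geometry forces gates to reuse wires, and the loss disappears.
Theorem~\ref{few:theorem} avoids coins altogether, but only because the test does not see the
intermediate values of the hidden computation.

\begin{thebibliography}{99}
\bibitem{BBC95} A.~Barenco, C.~H. Bennett, R.~Cleve, D.~P. DiVincenzo, N.~Margolus, P.~Shor,
T.~Sleator, J.~A. Smolin and H.~Weinfurter. Elementary gates for quantum computation.
{\em Phys. Rev. A} 52, 1995.
\bibitem{Ba89} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize
exactly those languages in $\mathrm{NC}^1$. {\em J. Comput. System Sci.} 38, 1989.
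\bibitem{Be91} D.~Beaver. Efficient multiparty protocols using circuit randomization.
{\em CRYPTO}, 1991.
\bibitem{BH08} A.~Brodsky and S.~Hoory. Simple permutations mix even better.
{\em Random Structures Algorithms} 32, 2008.
\bibitem{CHLLTV26} E.~Chattopadhyay, P.~Hatami, C.~H. Lee, S.~Lovett, A.~Tal and E.~Viola.
Exponential correlation bounds for polynomials. arXiv:2609.28839, 2026.
\bibitem{CHHLMT24} C.-F. Chen, J.~Haah, J.~Haferkamp, Y.~Liu, T.~Metger and X.~Tan.
Incompressibility and spectral gaps of random circuits. arXiv:2406.07478, 2024.
\bibitem{CM87} S.~A. Cook and P.~McKenzie. Problems complete for deterministic logarithmic
space. {\em J. Algorithms} 8, 1987.
\bibitem{DVV16} A.~Degwekar, V.~Vaikuntanathan and P.~N. Vasudevan. Fine-grained cryptography.
{\em CRYPTO}, 2016.
\bibitem{DHP26} J.~Dujmovic, J.~Haferkamp and A.~Poremba. On the pseudorandomness of simple
quantum processes. arXiv:2610.02100, 2026.
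\bibitem{DPT25} J.~Dujmovic, A.~Pelecanos and S.~Tessaro. When simple permutations mix poorly.
Cryptology ePrint Archive 2025/2282.
\bibitem{GHKO25} W.~Gay, W.~He, N.~Kocurek and R.~O'Donnell. Pseudorandomness properties of
random reversible circuits. arXiv:2502.07159, 2025.
\bibitem{Go96} W.~T. Gowers. An almost $m$-wise independent random permutation of the cube.
{\em Combin. Probab. Comput.} 5, 1996.
\bibitem{GHP24} L.~Gretta, W.~He and A.~Pelecanos. More efficient $k$-wise independent
permutations from random reversible circuits via log-Sobolev inequalities. arXiv:2406.08499, 2024.
\bibitem{HMMR05} S.~Hoory, A.~Magen, S.~Myers and C.~Rackoff. Simple permutations mix well.
{\em Theoret. Comput. Sci.} 348, 2005.
\bibitem{KG24} T.~Khattar and C.~Gidney. Rise of conditionally clean ancillae for optimizing
quantum circuits. arXiv preprint, 2024.
\bibitem{Ki88} J.~Kilian. Founding cryptography on oblivious transfer. {\em STOC}, 1988.
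\bibitem{MV15} E.~Miles and E.~Viola. Substitution-permutation networks, pseudorandom
functions, and natural proofs. {\em J. ACM} 62, 2015.
\bibitem{NZS24} J.~Nie, W.~Zi and X.~Sun. Quantum circuit for multi-qubit Toffoli gate with
optimal resource. arXiv preprint, 2024.
\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness.
{\em J. Comput. System Sci.} 49, 1994.
\bibitem{Ra87} A.~A. Razborov. Lower bounds on the size of bounded depth circuits over a
complete basis with logical addition. {\em Math. Notes} 41, 1987.
\bibitem{RR97} A.~A. Razborov and S.~Rudich. Natural proofs. {\em J. Comput. System Sci.} 55, 1997.
\bibitem{Sm87} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean
circuit complexity. {\em STOC}, 1987.
\end{thebibliography}

\end{document}
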